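# The Boussinesq system with a transported measure source: arbitrary measures and finite-energy velocities in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the viscous Boussinesq system whose heat source is a measure carried by the flow. In the plane we prove global well-posedness when the initial source and temperature are arbitrary finite signed measures and the initial velocity is only in $L^2$. The solution gains endpoint Besov regularity and obeys polynomial bounds in time. This removes the sign, support and smoothness hypotheses of a theorem of Mucha and Xue, and improves their double exponential bounds. In three dimensions we construct global weak solutions for the same data, with the source moving along particle trajectories even through possible singularities. We also prove weak–strong uniqueness and sharp Lipschitz regularity in three dimensions.

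## 1. Introduction

For $d\in\{2,3\}$ we consider on $\mathbb R^d$ the system
$$
\begin{cases}
\partial_t\mu+\operatorname{div}(v\mu)=0,\\
\partial_t\theta+\operatorname{div}(v\theta)-\Delta\theta=\mu,\\
\partial_tv+v\cdot\nabla v-\Delta v+\nabla P=\theta e_d,\qquad \operatorname{div}v=0 .
\end{cases}\tag{1}
$$

### Known results

Mucha and Xue [MX] proved the following for $d=2$. Let $0<\sigma<2$ and $p=4/(4-\sigma)$, and assume that

- $\mu_0$ is a nonnegative finite measure with compact support;
- $0\le\theta_0\in L^1\cap B^{2-\sigma}_{p,\infty}$;
- $v_0\in H^1$ and $\operatorname{curl}v_0\in B^{3-\sigma}_{p,\infty}$.

Then for every $T$ there is a unique solution with
$$
\theta\in L^\infty(0,T;L^1\cap B^{2-\sigma}_{p,\infty}),\qquad v\in L^\infty(0,T;H^1\cap W^{1,\infty})\cap L^2(0,T;H^2).\tag{2}
$$
They bound these norms by $C\exp\exp(C(1+T)^8)$.

To my knowledge this is the best result for (1), and the case $d=3$ has not been treated. Related work concerns the case $\mu=0$ [BS, BH], or stationary problems with a prescribed singular source [AOS].

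### New results

Let $\mathcal M$ be the space of finite signed measures, and let $L^2_{\rm div}$ be the space of divergence-free $L^2$ fields. Our data space is
$$\mathcal X=\mathcal M\times\mathcal M\times L^2_{\rm div}.$$
Write $U=(\mu,\theta,v)$ and set
$$\|m\|_\flat=\sup\Big\{\int\phi\,dm:\ |\phi|\le1,\ |\nabla\phi|\le1\Big\},\qquad \|v\|_{E_T}^2=\sup_{t\le T}\|v\|_2^2+\int_0^T\|\nabla v\|_2^2,$$
$$\operatorname{dist}(U,\tilde U)=\|\tilde\mu-\mu\|_\flat+\|\tilde\theta-\theta\|_\flat+\|\tilde v-v\|_2 .$$

**Definition.** A *weak solution* with data $U_0\in\mathcal X$ is a distributional solution of (1), continuous in time with values in $\mathcal D'$, such that $U(0)=U_0$ and, for every $T$,
$$\mu\in L^\infty(0,T;\mathcal M),\qquad\theta\in L^\infty(0,T;L^1)\cap L^1(0,T;L^2),\qquad\|v\|_{E_T}<\infty,$$
$$\tfrac12\|v(T)\|_2^2+\int_0^T\|\nabla v\|_2^2\le\tfrac12\|v_0\|_2^2+\int_0^T\!\!\int\theta v_d .$$
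The velocity equation then forces $v\in L^1(0,T;C_0)$ (see (9) below), so the product $v\mu$ is well defined.

We call $U$ *regular on* $(0,T^*)$ if both of the following hold.

- On $(0,T^*)$ we have $\theta\in L^\infty_{\rm loc}B^2_{1,\infty}$ and $v\in L^\infty_{\rm loc}(H^1\cap W^{1,\infty})\cap L^2_{\rm loc}H^2$.
- Every $y$ is the initial point of exactly one integral curve $X_t(y)$ of $v$ on $[0,T^*)$. Each $X_t$ is a homeomorphism, and $\mu_t=(X_t)_\#\mu_0$.

**Theorem 1 (global existence, $d=2,3$).** For every $U_0\in\mathcal X$ there is a global weak solution with the following properties.

(a) Put $M(t)=\|\theta_0\|_{\mathcal M}+t\|\mu_0\|_{\mathcal M}$. For $t>0$ and $1\le p<d/(d-2)$,
$$
\|\mu_t\|_{\mathcal M}\le\|\mu_0\|_{\mathcal M},\quad \|\theta(t)\|_p\le C_pt^{-\frac d2(1-\frac1p)}M(t),\quad \|v\|_{E_t}\le C\big(\|v_0\|_2+t^{1-\frac d4}M(t)\big).\tag{3}
$$

(b) There is a finite signed measure $\Pi$ on $C([0,\infty);\mathbb R^d)$, concentrated on absolutely continuous integral curves of $v$, whose image under $\gamma\mapsto\gamma(t)$ is $\mu_t$.

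(c) The velocity satisfies the local energy inequality. If $\mu_0,\theta_0\ge0$, then $\mu,\theta\ge0$.

**Theorem 2 (the plane).** Let $d=2$ and $U_0\in\mathcal X$.

(a) There is exactly one weak solution, and it is regular on $(0,\infty)$.

(b) Given $T,L>0$, there are $C,\alpha>0$, depending also on $U_0$, such that
$$\sup_{t\le T}\operatorname{dist}(U(t),\tilde U(t))\le C\operatorname{dist}(U_0,\tilde U_0)^\alpha\quad\text{whenever }\|\tilde U_0\|_{\mathcal X}\le L.$$

(c) There are $C=C(U_0)$ and an absolute exponent $k$ such that, for $t\ge1$,
$$\|v(t)\|_2\le Ct^{3/2},\quad\|\nabla v(t)\|_2\le Ct,\quad |X_t(y)-y|\le Ct^2,\quad\|v(t)\|_{W^{1,\infty}}+\|\theta(t)\|_{B^2_{1,\infty}}\le Ct^k.$$

(d) Let $0\le\sigma<2$ and $p=4/(4-\sigma)$. If $\theta_0\in L^1\cap B^{2-\sigma}_{p,\infty}$ and $v_0\in H^1\cap W^{1,\infty}$, then (2) holds.

The data of [MX] satisfy the hypotheses of (d). So Theorems 1 and 2 contain their theorem, and they also reach the excluded endpoint $\sigma=0$.

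**Theorem 3 (three dimensions).** There are absolute constants $\varepsilon_0,\varepsilon_1>0$ with the following property. Let $d=3$, $U_0\in\mathcal X$ and $v_0\in L^3$. Suppose that the atomic part of $\theta_0$ has total variation at most $\varepsilon_0$; the source $\mu_0$ is arbitrary. Then there are $T^*\in(0,\infty]$ and a solution $U$ as in Theorem 1 such that:

(a) $U$ is regular on $(0,T^*)$. If $T^*<\infty$, then $v\notin L^q(T^*/2,T^*;L^r)$ whenever $2/q+3/r=1$ and $3<r\le\infty$.

(b) $U$ satisfies
$$\theta\in L^\infty_{\rm loc}((0,\infty);L^{4/3}),\qquad\limsup_{t\to0}t^{3/8}\|\theta(t)\|_{4/3}<\varepsilon_1.\tag{4}$$
Every weak solution with the same data that satisfies (4) equals $U$ on $[0,T^*)$.

(c) For each $t\in(0,T^*)$, the Lipschitz field $v(t)$ is $C^1$ if and only if $\mu_0$ has no atoms.

Since (1) contains the Navier–Stokes equations, we make no claim of uniqueness or regularity beyond $T^*$.

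### Main ideas

Nash's estimate bounds $\theta$ independently of $v$. This replaces the logarithmic Gronwall argument of [MX].

The main difficulty in Theorem 1 is the limit of $v\mu$ when $d=3$. The Foias–Guillopé–Temam bound in $L^1_tL^\infty_x$ [FGT] gives no equi-integrability in time, so a point source might jump in the limit. Results for almost every trajectory [RS, G] do not apply to singular measures. We show that a jump would put a set of positive length inside the singular set of $v$, which the Caffarelli–Kohn–Nirenberg theorem forbids. Partial regularity was used earlier in [RS] to study almost every trajectory.

For $d=3$, counting derivatives gives only $v\in B^4_{1,\infty}\subset B^1_{\infty,\infty}$. The Lipschitz bound comes from the oddness of a kernel.

Uniqueness is proved in Eulerian variables, with no extra regularity of the competing velocity. The treatment of the initial time is in the spirit of [CL, DR].

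## 2. Tools

Let $J_h$ be a standard spatial mollifier at scale $h$, let $\mathbb P$ be the Leray projector, and put $\mathbb Qf=\mathbb P(fe_d)$. Define
$$If(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds,\quad I_2f(t)=\int_0^t(t-s)e^{(t-s)\Delta}f(s)\,ds,\quad\mathcal B(a,b)=-I\mathbb P\operatorname{div}(a\otimes b).$$
By uniqueness for the heat equation, weak solutions satisfy
$$\theta=e^{t\Delta}\theta_0+I\mu-I\operatorname{div}(v\theta),\qquad v=e^{t\Delta}v_0+\mathcal B(v,v)+I\mathbb Q\theta.\tag{5}$$
Substituting the first formula in the second, as in [BS, BH], gives
$$v=e^{t\Delta}v_0+te^{t\Delta}\mathbb Q\theta_0+\mathcal B(v,v)-I_2\mathbb Q\operatorname{div}(v\theta)+I_2\mathbb Q\mu.\tag{6}$$
These formulas may be started at any time.

The kernel of $\nabla^je^{t\Delta}\mathbb P$ is bounded by $C(|x|+\sqrt t)^{-d-j}$. Hence, with or without $\mathbb P$,
$$\|\nabla^je^{t\Delta}\mathbb Pf\|_q\le Ct^{-\frac j2-\frac d2(\frac1p-\frac1q)}\|f\|_p\tag{7}$$
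for $p<q$, and also for $p=q$ if $j\ge1$. Measures are allowed when $p=1$. Replacing $L^\infty$ by the $C^{1/4}$ seminorm costs a factor $t^{-1/8}$. By duality, for $0<t\le1$ and $1<p\le\infty$,
$$\|e^{t\Delta}m\|_p+\|e^{t\Delta}\mathbb Qm\|_p\le Ct^{-\frac d2(1-\frac1p)}\min\{\|m\|_{\mathcal M},\,t^{-1/2}\|m\|_\flat\}.\tag{8}$$

The system and the conclusions of Theorem 1 are invariant under the scaling
$$U^\lambda=(\lambda^5\mu,\lambda^3\theta,\lambda v)(\lambda^2t,\lambda x).$$
It multiplies the masses of $\mu$ and $\theta$ by $\lambda^{5-d}$ and $\lambda^{3-d}$ respectively.

**Lemma 4 (Nash [N]).** Let $b$ be divergence free and bounded together with its spatial derivatives. The propagator of $\partial_t+b\cdot\nabla-\Delta$ from time $s$ to time $t$ preserves positivity and contracts every $L^p$. Its $L^1\to L^p$ norm is at most $C(t-s)^{-\frac d2(1-\frac1p)}$, with $C$ independent of $b$.

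*Proof.* The first assertions follow from the maximum principle and conservation of mass. A solution $f$ satisfies $\frac d{dt}\|f\|_2^2=-2\|\nabla f\|_2^2$. Nash's inequality $\|f\|_2^{2+4/d}\le C\|\nabla f\|_2^2\|f\|_1^{4/d}$ then gives the $L^1\to L^2$ bound. The adjoint equation has the same form, which gives the $L^2\to L^\infty$ bound. Compose these bounds and interpolate. ∎

The next lemma is a bilinear form of the estimate in [FGT].

**Lemma 5.** With $C_T$ nondecreasing in $T$,
$$\|\mathcal B(a,b)\|_{L^1(0,T;C_0)}\le C_T\|a\|_{L^2(0,T;H^1)}\|b\|_{L^2(0,T;H^1)}.$$
If $d=2$, the same bound holds in $L^1(0,T;C^{1/4})$.

*Proof.* If $d=2$, use $\|a\otimes b\|_4\le C\|a\|_{H^1}\|b\|_{H^1}$ and (7). The time singularity is at worst $t^{-7/8}$.

If $d=3$, the identity $\int_0^\infty|\xi|e^{-t|\xi|^2}dt=|\xi|^{-1}$ gives
$$\int_0^T\|\widehat{\mathcal B(a,b)}\|_1\,dt\le C\int_0^T\!\!\iint\frac{|\hat a(s,\xi)|\,|\hat b(s,\xi')|}{|\xi+\xi'|}\,d\xi\,d\xi'\,ds.$$
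We have $\int|\xi+\xi'|^{-1}|\xi'|^{-5/2}d\xi'=C|\xi|^{-1/2}$. Schur's test with weight $|\xi|^{-3/2}$ therefore shows that the kernel $(|\xi||\xi+\xi'||\xi'|)^{-1}$ is bounded on $L^2$. So the inner double integral is at most $C\|\nabla a\|_2\|\nabla b\|_2$. ∎

By (5), every weak solution therefore satisfies
$$\|v\|_{L^1(0,T;C_0)}\le CT^{1-d/4}\big(\|v_0\|_2+\|\theta\|_{L^1(0,T;L^2)}\big)+C_T\|v\|^2_{L^2(0,T;H^1)}.\tag{9}$$

We use three classical facts about Leray solutions of the Navier–Stokes equations with a given force $f\in L^1_{\rm loc}([0,\infty);L^2)$. For the first two see [So, T].

**(F1)** A Leray solution in $L^4(0,T;L^4)$ satisfies the energy equality on $[0,T]$. This always applies if $d=2$.

**(F2)** If $v_0\in H^1$ and $f\in L^2_{\rm loc}([0,\infty);L^2)$, there is $T^*>0$ such that every Leray solution lies in $C([0,T^*);H^1)\cap L^2_{\rm loc}([0,T^*);H^2)$. If $d=2$, then $T^*=\infty$ and $\frac d{dt}\|\nabla v\|_2^2+\|\Delta v\|_2^2\le\|f\|_2^2$. If $d=3$ and $T^*<\infty$, then $v\notin L^q(0,T^*;L^r)$ for $2/q+3/r=1$, $3<r\le\infty$.

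**(F3)** [CKN, Theorem B and Proposition 1]. Let $d=3$. Let $(v,P)$ satisfy the local energy inequality, with $P\in L^{3/2}_{\rm loc}$ and a divergence-free force $f\in L^q_{\rm loc}$, where $q>5/2$. Let $S\subset(0,\infty)\times\mathbb R^3$ be the set of points near which $v$ is not essentially bounded. Then $S$ has zero one-dimensional parabolic Hausdorff measure, and so $\mathcal H^1(S)=0$. Moreover, there is $\varepsilon(q)>0$ such that if $Q=(t-r^2,t)\times B_r(x)$ and
$$r^{-2}\iint_Q(|v|^3+|P|^{3/2})+r^{3q-5}\iint_Q|f|^q\le\varepsilon(q),$$
then $|v|\le C/r$ on $(t-r^2/4,t)\times B_{r/2}(x)$.

## 3. Proof of Theorem 1

### 3.1. A linear scheme

We use a time delay, as in [CKN]. Fix $\delta\in(0,1)$ and $n\in\mathbb N$. With data $J_{1/n}U_0$, solve
$$
\begin{gathered}
\partial_t\mu+\operatorname{div}(\mu J_\delta b)=0,\qquad\partial_t\theta+b\cdot\nabla\theta-\Delta\theta=\mu,\\
\partial_tv+b\cdot\nabla v-\Delta v+\nabla P=\mathbb Q\theta,\qquad\operatorname{div}v=0.
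\end{gathered}\tag{10}
$$
Here $b=0$ on $[0,\frac1n)$, and $b=n\int_{(j-1)/n}^{j/n}v\,ds$ on $[\frac jn,\frac{j+1}n)$ for $j\ge1$. On each interval these are linear equations with a known smooth divergence-free drift. So there is a global solution, smooth in $x$, and it satisfies the local and global energy identities.

Transport preserves $\|\mu\|_1$. Lemma 4 and Duhamel's formula give the bound on $\theta$ in (3), because $\frac d2(1-\frac1p)<1$. The energy identity then gives the bound on $v$. By Jensen's inequality, each Bochner norm of $b$ on $(0,T)$ is at most the same norm of $v$. Lemma 5 therefore bounds $v$ and $b$ in $L^1(0,T;L^\infty)$. All these bounds are uniform in $n$ and $\delta$.

Let $\chi_R$ be a cutoff equal to $0$ on $B_R$ and to $1$ outside $B_{2R}$. Test with $\chi_R$ the equation for $|\mu|$ and the inequality $(\partial_t+b\cdot\nabla-\Delta)|\theta|\le|\mu|$. For $t\le T$ and $R\ge1$ this gives
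$$\int\chi_R|\theta(t)|\le\int\chi_R\big(|\theta(0)|+T|\mu(0)|\big)+C/R.\tag{11}$$
Thus the temperatures are tight in $L^1$, uniformly in $t\le T$, $n$ and $\delta$.

### 3.2. Compactness

Fix $\delta$ and let $n\to\infty$. Tested against a fixed function in $C_c^\infty$, all time derivatives are $O(t^{-d/4})$ on $(0,T)$. So along a subsequence $U_n(t)$ converges weakly-$*$ for every $t$, to a limit that is continuous in $\mathcal D'$ and satisfies (3).

The Aubin–Lions lemma and the $L^{10/3}_{t,x}$ bound give $v_n\to v$ in $L^3_{\rm loc}([0,\infty)\times\mathbb R^d)$. Hence also $b_n\to v$ in this space. The pressures $P_n=(-\Delta)^{-1}\operatorname{div}\operatorname{div}(b_n\otimes v_n)$ converge in $L^{3/2}_{\rm loc}$. Indeed, the contribution of $B_R$ converges by the Calderón–Zygmund theorem, and the remainder is $O(R^{-d})$ on any fixed compact set.

Away from $t=0$, both $\theta_n$ and $\mathbb Q\theta_n$ converge weakly in $L^2_{t,x}$. We can therefore pass to the limit in the equations for $\theta$ and $v$, and we obtain the local energy inequality.

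For the global energy inequality we need convergence of $\int_0^t\!\int\theta_nv_{n,d}$. Small times contribute little, by (3). Large $|x|$ contributes little, by (11) and
$$\int_{|x|>R}|\theta_nv_n|\le\|\theta_n\|_{L^1(|x|>R)}^{2/3}\|\theta_n\|_2^{1/3}\|v_n\|_6 .$$
On the remaining compact set, we have a product of a weakly and a strongly convergent sequence.

The fields $J_\delta b_n$ are uniformly bounded and Lipschitz in $x$, and they converge in $L^1_tC_{\rm loc}$. Their flows therefore converge locally uniformly to the flow $X^\delta$ of $J_\delta v$. Hence the limit source is $(X^\delta_t)_\#\mu_0$.

Now take $\delta=\delta_n\to0$, and **from here on denote these limit solutions by** $U_n$. Each $v_n$ solves the true Navier–Stokes equations with force $\mathbb Q\theta_n$ and satisfies both energy inequalities. Apart from the convergence of the flows, the preceding argument applies again with $b_n=v_n$. It gives a limit $U$ with all the properties in Theorem 1, except possibly (b) and the equation for $\mu$. By (9), $v\in L^1(0,T;C_0)$ and the $v_n$ are bounded in this space.

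### 3.3. Trajectories do not jump

**Lemma 6.**

(i) $\lim_{\tau\to0}\limsup_n\int_0^\tau\|v_n\|_\infty\,dt=0$.

(ii) There is a relatively closed set $S\subset(0,\infty)\times\mathbb R^d$ with $\mathcal H^1(S)=0$ and the following property. Every point of $((0,\infty)\times\mathbb R^d)\setminus S$ has a neighbourhood $(t_1,t_2)\times B$ such that $J_{\delta_n}v_n\to v$ in $L^1(t_1,t_2;C(\overline B))$.

*Proof.* (i) The energy inequality and the weak convergence of $v_n(\tau)$ give
$$\limsup_n\int_0^\tau\|\nabla v_n\|_2^2\le\tfrac12\|v_0\|_2^2-\tfrac12\|v(\tau)\|_2^2+C\tau^{1-d/4}.$$
Since $v(\tau)\rightharpoonup v_0$, the right side has nonpositive upper limit as $\tau\to0$. Now apply (9).

(ii) It suffices to bound $v_n$ in $L^1_tC^{1/4}_x$ near the point. Interpolation with the convergence in $L^2_{\rm loc}$ then gives the claim on a smaller neighbourhood. If $d=2$, the bound follows from (5) and Lemma 5, and we take $S=\emptyset$.

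Let $d=3$. By (3), the forces $\mathbb Q\theta_n$ and $\mathbb Q\theta$ are bounded in $L^\infty_{\rm loc}((0,\infty);L^q)$ for $q=11/4\in(5/2,3)$. So (F3) applies. Let $S$ be the singular set of $v$, and let $(t_0,x_0)\notin S$.

Near this point $v$ is bounded. Splitting the pressure into a near and a far part shows that $P\in L^\infty_tL^6_x$ there. Put $Q_r=(t_0-\frac78r^2,t_0+\frac18r^2)\times B_r(x_0)$. As $r\to0$,
$$r^{-2}\iint_{Q_r}(|v|^3+|P|^{3/2})\to0,\qquad\sup_nr^{3q-5}\iint_{Q_r}|\mathbb Q\theta_n|^q\to0.$$
Fix a small $r$. By the strong convergence of $v_n$ and $P_n$, the criterion in (F3) holds for all large $n$. Hence $|v_n|\le C/r$ for $|t-t_0|<r^2/8$ and $x\in B_{r/2}(x_0)$.

Start (5) at time $t_0-r^2/8$, and split $v_n\otimes v_n$ into its parts inside and outside $B_{r/2}(x_0)$. The inner part is bounded in $L^\infty$, and the force is bounded in $L^2$. By (7), both contribute bounded terms in $C^{1/4}$. The outer part is bounded in $L^1$, and for $x\in B_{r/4}(x_0)$ the kernel acting on it is bounded together with its gradient. The free heat term is smooth after the starting time. This gives the required bound near $(t_0,x_0)$. ∎

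**Lemma 7.** Let $\dot\gamma_n=J_{\delta_n}v_n(t,\gamma_n)$, with $\gamma_n(0)$ bounded. Then a subsequence converges locally uniformly to an absolutely continuous integral curve of $v$.

*Proof.* By a diagonal argument it suffices to work on $[0,T]$. For $s\in[0,1]$ put
$$\ell_n(t)=t+\int_0^t|\dot\gamma_n|,\qquad\tau_n(s)=\ell_n^{-1}(s\,\ell_n(T)),\qquad x_n=\gamma_n\circ\tau_n .$$
The numbers $\ell_n(T)$ are bounded, so the curves $z_n=(\tau_n,x_n)$ are uniformly Lipschitz. A subsequence converges uniformly to a Lipschitz curve $z=(\tau,x)$, where $\tau$ is nondecreasing and maps onto $[0,T]$.

For all but countably many $t$, the set $\tau^{-1}(t)$ is a single point. For such $t$ we have $\tau_n^{-1}(t)\to\tau^{-1}(t)$, and hence $\gamma_n(t)\to g(t):=x(\tau^{-1}(t))$. Define
$$\gamma(t)=x(0)+\int_0^tv(r,g(r))\,dr,\qquad y=x-\gamma\circ\tau .$$
Since $\tau$ is monotone and Lipschitz, $y$ is absolutely continuous, with $y'=x'-v(\tau,g(\tau))\tau'$ a.e. (the last term is $0$ where $\tau'=0$). We show that $y'=0$ a.e. on each of three sets that cover $[0,1]$.

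1. *Where $\tau(s)=0$.* By Lemma 6(i), $|x_n(s)-x_n(0)|\le\int_0^{\tau_n(s)}\|v_n\|_\infty\to0$. So $y=0$ on this interval.

2. *On $z^{-1}(S)$.* The area formula gives
$$\int_{z^{-1}(S)}|z'|\,ds=\int_S\#z^{-1}(\xi)\,d\mathcal H^1(\xi)=0.$$
So $x'=0$ and $\tau'=0$ a.e. on this set.

3. *At any other point $s$.* Let $s_1<s_2$ be close to $s$. For large $n$, the arc $z_n([s_1,s_2])$ lies in a neighbourhood given by Lemma 6(ii). That lemma and dominated convergence give
$$x_n(s_2)-x_n(s_1)=\int_{\tau_n(s_1)}^{\tau_n(s_2)}J_{\delta_n}v_n(t,\gamma_n(t))\,dt\longrightarrow\int_{\tau(s_1)}^{\tau(s_2)}v(t,g(t))\,dt.$$
So $y$ is constant near $s$.

Thus $x=\gamma\circ\tau$. Hence $g=\gamma$ a.e., and $\gamma$ is an integral curve of $v$. Finally,
$$\sup_{[0,T]}|\gamma_n-\gamma|\le\sup|x_n-x|+\sup|\gamma\circ\tau-\gamma\circ\tau_n|\to0.\qquad∎$$

We finish by passing to measures on paths, as in [A]. Let $\Pi_n^\pm$ be the images of $\mu_0^\pm$ under $y\mapsto X^{\delta_n}_\cdot(y)$. Lemma 7 applies to every subsequence. It shows that the set of all these curves with $|y|\le R$ is relatively compact. So the sequences $\Pi_n^\pm$ are tight, and along a subsequence they converge narrowly to measures $\Pi^\pm$.

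Every curve in the support of $\Pi^\pm$ is a limit of curves in the supports of $\Pi_n^\pm$. By Lemma 7 it is an integral curve of $v$. The time marginals of $\Pi=\Pi^+-\Pi^-$ are the $\mu_t$, which proves (b). Integrating
$$\phi(\gamma(t))-\phi(\gamma(0))=\int_0^t(v\cdot\nabla\phi)(s,\gamma(s))\,ds$$
against $\Pi$ gives the equation for $\mu$. Theorem 1 is proved. ∎

## 4. Regularity

**Lemma 8.** Suppose that $U$ solves (1) on $[1,5]$, and that $\|\mu\|_{\mathcal M}+\|\theta\|_{3/2}+\|v\|_6\le a\le1$ there. Then $\|v(5)\|_{W^{1,\infty}}\le Ca$. If $d=3$, then $v(5)\in C^1$ if and only if $\mu_5$ has no atoms.

*Proof.* Apply (5) and (7) three times, starting at times $1$, $2$ and $3$. Every time singularity is at worst $(t-s)^{-7/8}$. We obtain in turn:

- $\|v\|_{12}\le Ca$ on $[2,5]$, from $v\otimes v\in L^3$ and $\theta\in L^{3/2}$;
- $\|\theta\|_2\le Ca$ on $[3,5]$, from $v\theta\in L^{4/3}$ and $\mu\in\mathcal M$;
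- $\|v\|_{C^{1/4}}\le Ca$ on $[4,5]$, from $v\otimes v\in L^6$ and $\theta\in L^2$.

Now start (6) at time $4$ and take the gradient at time $5$. The kernel of $\nabla^2e^{\tau\Delta}\mathbb P$ has mean zero, so it maps $C^{1/4}$ to $L^\infty$ with norm at most $C\tau^{-7/8}$. This controls $\nabla\mathcal B(v,v)$. The term containing $v\theta\in L^2$ has time singularity $\tau^{-d/4}$. So the gradients of the first four terms in (6) are continuous and bounded by $Ca$.

The gradient of the last term is
$$\int_0^1\tau^{\frac{1-d}2}\int K\Big(\frac{x-y}{\sqrt\tau}\Big)\,d\mu_{5-\tau}(y)\,d\tau,\qquad K=\nabla\mathbb QG,\tag{12}$$
where $G$ is the heat kernel at time $1$. If $d=2$, this is bounded by $Ca$.

Let $d=3$. The equation for $\mu$ gives $\|\mu_5-\mu_{5-\tau}\|_\flat\le Ca\tau$. Replacing $\mu_{5-\tau}$ by $\mu_5$ therefore changes (12) by a continuous function of size at most $Ca\int_0^1\tau^{-1/2}d\tau$. What remains is $H*\mu_5$, where $H(z)=\int_0^1K(z/\sqrt\tau)\,d\tau/\tau$.

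The function $K$ is smooth and **odd**, so $|K(z)|\le C\min(|z|,|z|^{-4})$. Hence $H(0)=0$, and for $r>0$ and $|\omega|=1$,
$$H(r\omega)=2\int_r^\infty K(s\omega)\,\frac{ds}s .$$
Thus $H$ is bounded, which proves the Lipschitz estimate.

The function $H$ is continuous away from $0$. By dominated convergence, $H*\mu_5$ is continuous at every point that is not an atom of $\mu_5$. As $r\to0$, $H(r\omega)$ converges uniformly to an odd continuous function $H_0(\omega)$. Since $\operatorname{curl}\mathbb QG=\nabla G\times e_3$, the antisymmetric part of $H_0(\omega)$ corresponds to the vector
$$2\int_0^\infty\nabla G(s\omega)\times e_3\,\frac{ds}s=\frac1{8\pi}\,e_3\times\omega .$$
So $H_0$ is not constant. Near an atom $c\,\delta_{x_0}$, the field $\nabla v(5)$ is the sum of $cH(\cdot-x_0)$ and a function continuous at $x_0$. It therefore has no continuous representative. ∎

**Lemma 9.** Let $1\le p<\infty$ and $0<s\le2-d(1-\frac1p)$. Suppose that a solution $(\mu,\theta,v)$ is bounded in $\mathcal M\times L^p\times W^{1,\infty}$ on $[0,T]$. Then $\theta$ is bounded in $B^s_{p,\infty}$ on $[T/2,T]$; for fixed $T$ the bound is polynomial in these norms. If $\theta_0\in B^s_{p,\infty}$, then $\theta$ is bounded in $B^s_{p,\infty}$ on $[0,T]$.

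*Proof.* We use three standard facts [BCD]. The operator $I$ maps $L^\infty B^{r-2}_{p,\infty}$ to $L^\infty B^r_{p,\infty}$. We have $\mathcal M\subset B^{s-2}_{p,\infty}$. Multiplication by a $W^{1,\infty}$ function is bounded on $B^{1/2}_{p,\infty}$.

Apply (5) repeatedly. Since $v\theta\in L^\infty L^p$, we get $\theta\in L^\infty B^{\min(s,1)}_{p,\infty}$. If $s>1$, then $v\theta\in L^\infty B^{1/2}_{p,\infty}$, and so $\theta\in L^\infty B^{\min(s,3/2)}_{p,\infty}\subset L^\infty W^{1,p}$. Then $v\cdot\nabla\theta\in L^\infty L^p$, and so $\theta\in L^\infty B^s_{p,\infty}$.

For the first assertion, discard an initial interval of length $T/6$ at each step, so that the free heat term is smooth. ∎

The next result uses Kato's weighted norms [K]. Put $\beta=\frac12-\frac d{24}$ and
$$\kappa(U_0)=\|\mu_0\|_{\mathcal M}+\sup_{0<t\le1}\Big(t^{\frac12-\frac d{12}}\|e^{t\Delta}v_0\|_6+t^{\frac d8}\|e^{t\Delta}\theta_0\|_{4/3}\Big).$$

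**Lemma 10.** If $\kappa=\kappa(U_0)$ is below an absolute constant, then the solution constructed in Section 3 satisfies, for $0<t\le1$,
$$t^\beta\|v\|_{12}+t^{1/2}\|v\|_\infty+t\|\nabla v\|_\infty+t^{d/8}\|\theta\|_{4/3}\le C\kappa .$$
If $d=3$, then also $\|v(t)-e^{t\Delta}v_0\|_3\le C\kappa$.

*Proof.* We work with (10), noting that mollifying the data does not increase $\kappa$. The function
$$N(t)=\sup_{0<s\le t}\big(s^{\frac12-\frac d{12}}\|v(s)\|_6+s^{\frac d6}\|\theta(s)\|_{3/2}\big)$$
is continuous, and $N(0+)=0$. For $s\le t$, the definition of $b$ gives $\|b(s)\|_6\le CN(t)s^{-\frac12+\frac d{12}}$. Hence
$$\|b\otimes v\|_3\le CN^2s^{-1+\frac d6},\qquad\|b\theta\|_{6/5}\le CN^2s^{-\frac12-\frac d{12}} .$$

Let $t\le1$. Duhamel's formula and (7) give
$$t^{\frac d2(1-\frac1p)}\|\theta(t)\|_p\le C(\kappa+N^2)\qquad\text{for }p\in\{\tfrac43,\tfrac32\}.$$
Inserting the case $p=3/2$ in the velocity equation, and using $d\le3$, gives
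$$t^{\frac12-\frac d{2r}}\|v(t)-e^{t\Delta}v(0)\|_r\le C(\kappa+N^2)\qquad\text{for }r\in\{3,6,12\}.$$
In particular $N\le C(\kappa+N^2)$, so $N\le C\kappa$ by continuity. These bounds survive both weak limits.

Finally, apply Lemma 8 to $U^\lambda$ with $\lambda^2=t/5$. Its hypothesis holds with $a=C\kappa$, and it gives the bounds on $\|v\|_\infty$ and $\|\nabla v\|_\infty$. ∎

## 5. The difference of two solutions

**Proposition 11.** There is an absolute $\varepsilon_1\in(0,\frac1{16}]$ with the following property. Let $U,\tilde U$ be weak solutions such that, for $0<t\le1$,
$$t^\beta\|v\|_{12}+t^{1/2}\|v\|_\infty+t\|\nabla v\|_\infty\le\varepsilon_1.\tag{13}$$
If $d=3$, assume also that on this interval
$$v=v'+v'',\quad\|v'\|_3\le\varepsilon_1,\quad v''\in L^\infty_{t,x},\qquad t^{3/8}\|\tilde\theta\|_{4/3}\le\varepsilon_1.\tag{14}$$
Then
$$\sup_{t\le T_0}\operatorname{dist}(U(t),\tilde U(t))\le C_*\operatorname{dist}(U_0,\tilde U_0)^{1/8}.$$
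The constants $T_0>0$ and $C_*$ depend only on an upper bound for $\|v''\|_\infty$ and for the norms on $(0,1)$ in the definition of a weak solution.

*Proof.* Below, $C$ denotes absolute constants. Put
$$(m,\rho,w)=\tilde U-U,\qquad F=v\rho+w\tilde\theta,\qquad\zeta=\operatorname{dist}(U_0,\tilde U_0)^{1/4},$$
$$W(t)=\|w\|_{E_t},\qquad R(t)=\|\rho\|_{L^2(0,t;L^{6/5})},\qquad\eta(t)=\sup_{s\le t}\|m_s\|_\flat .$$
We may assume $\zeta<1$. By interpolation, both temperatures lie in $L^2(0,1;L^{6/5}\cap L^{4/3})$. In particular $R$ is finite.

**Step 1: energy.** Serrin's inequality reads
$$\tfrac12\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\le\tfrac12\|w_0\|_2^2+\int_0^t\!\!\int(w\cdot\nabla w)\cdot v+\int_0^t\!\!\int\rho w_d .$$
It follows from the two energy inequalities and the identity for $\int J_hv\cdot J_h\tilde v$, on letting $h\to0$. If $d=2$, the limit is justified by $v,\tilde v\in L^4L^4$. If $d=3$, then (14) and the energy bound give $v\in L^\infty L^3\cap L^4L^4$; this suffices because $\tilde v\cdot\nabla\tilde v\in L^1L^{3/2}$.

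We have $|\int\rho w_d|\le C\|\rho\|_{6/5}\|w\|_{H^1}$. The trilinear term is at most
$$\tfrac14\|\nabla w\|_2^2+C\|v\|_4^4\|w\|_2^2\quad(d=2),\qquad(\tfrac14+C\varepsilon_1)\|\nabla w\|_2^2+C\|v''\|_\infty^2\|w\|_2^2\quad(d=3).$$
For small $\varepsilon_1$ and $t\le T_0$, Gronwall's lemma gives
$$W(t)\le C_1(\zeta+R(t)).\tag{15}$$
Here $C_1=C_*$ if $d=2$. If $d=3$, then $C_1$ is absolute once $T_0\|v''\|_\infty^2\le1$.

**Step 2: temperature.** By (5), $\rho=e^{t\Delta}\rho_0+Im-I\operatorname{div}F$. We apply (7) and (8), using $\min(a,b)\le a^{3/4}b^{1/4}$ for the first term:
$$\|\rho(t)\|_{6/5}\le C_*\zeta t^{-3/8}+Ct^{1/4}\eta(t)+C\int_0^t(t-s)^{\beta-1}\|F(s)\|_{12/11}\,ds.$$
By Hölder's inequality and (13),
$$\|F(s)\|_{12/11}\le\varepsilon_1s^{-\beta}\|\rho\|_{6/5}+\|w\|_6\|\tilde\theta\|_{4/3}.\tag{16}$$
The operator $g\mapsto\int_0^t(t-s)^{\beta-1}s^{-\beta}g(s)\,ds$ is bounded on $L^2$ in time. Indeed, substituting $s=rt$ and using Minkowski's inequality bounds its norm by $\int_0^1(1-r)^{\beta-1}r^{-\beta-1/2}dr$. This is finite because $0<\beta<1/2$.

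This operator handles the first term of (16). If $d=3$, then $\beta=3/8$, and by (14) it handles the second term too. If $d=2$, then $\|w\|_{L^3L^6}\le CW$, so the second term has $L^{6/5}(0,t)$ norm at most $C_*W$. We then use Young's inequality with $\|s^{-7/12}\|_{L^{3/2}(0,t)}=Ct^{1/12}$. Altogether,
$$R\le C_*\zeta+Ct^{3/4}\eta+C\varepsilon_1R+\begin{cases}C_*t^{1/12}W,&d=2,\\ C\varepsilon_1W,&d=3.\end{cases}$$
Choose first $\varepsilon_1$ and then $T_0$ small. Combining this with (15) and (16), we obtain for $t\le T_0$
$$W(t)+R(t)+\|F\|_{L^1(0,t;L^{12/11})}\le C_*\big(\zeta+t^{3/4}\eta(t)\big).\tag{17}$$

**Step 3: the velocity in $L^1L^\infty$.** By (6),
$$w=e^{t\Delta}w_0+te^{t\Delta}\mathbb Q\rho_0+\mathcal B(w,\tilde v)+\mathcal B(v,w)-I_2\mathbb Q\operatorname{div}F+I_2\mathbb Qm .$$
We estimate each term in $L^1(0,t;L^\infty)$. The first two are at most $C_*\zeta$, by (7) and (8). The bilinear terms are at most $C_*W$, by Lemma 5. The operator $\tau e^{\tau\Delta}\mathbb Q\operatorname{div}$ maps $L^{12/11}$ to $L^\infty$ with norm at most $C\tau^{-7/8}$, so (17) controls the fifth term.

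For the last term, (8) gives
$$\tau\|e^{\tau\Delta}\mathbb Qm_s\|_\infty\le C_*\min\{\tau^{-1/2},\tau^{-1}\eta(s)\}.$$
Fix $h\in(0,1)$ and split the $\tau$ integral at $h^2$. We obtain
$$\int_0^t\|w\|_\infty\le C_*\Big(\zeta+h+t^{3/4}\eta(t)+\log\frac1h\int_0^t\eta\Big).\tag{18}$$

**Step 4: the source.** Put $v^h=\mathbf 1_{t>h^2}J_{h^2}v$ and $a_h(t)=\varepsilon_1t^{-1}\mathbf 1_{t>h^2}$. By (13),
$$\|\nabla v^h\|_\infty\le a_h,\qquad\int_0^1a_h=2\varepsilon_1\log\frac1h,\qquad\int_0^1\|v-v^h\|_\infty\le Ch .$$
The difference of the sources solves
$$\partial_tm+\operatorname{div}(v^hm)=-\operatorname{div}Z,\qquad Z=w\tilde\mu+(v-v^h)m.$$
The field $v^h$ is bounded and smooth in $x$. Testing with functions transported by its flow gives, for $s<t$,
$$\|m_t\|_\flat\le e^{\int_s^ta_h}\Big(\|m_s\|_\flat+\int_s^t\|Z\|_{\mathcal M}\Big).$$
The function $t\mapsto\|m_t\|_\flat$ is absolutely continuous, since $v,\tilde v\in L^1L^\infty$. Hence
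$$\frac d{dt}\|m_t\|_\flat\le a_h\|m_t\|_\flat+\|Z\|_{\mathcal M}\quad\text{a.e.}$$
Integrating and using (18), we get
$$\eta(t)\le C_*(\zeta+h)+C_*t^{3/4}\eta(t)+\int_0^t\Big(a_h+C_*\log\frac1h\Big)\eta .$$
Reduce $T_0$, independently of $h$, so that $C_*T_0^{3/4}\le\frac12$ and $C_*T_0\le\frac18$. Gronwall's lemma gives
$$\eta(T_0)\le2C_*(\zeta+h)\,h^{-4\varepsilon_1-1/4}\le2C_*(\zeta+h)\,h^{-1/2}.$$
Take $h=\zeta$, or let $h\to0$ if $\zeta=0$. Then $\eta(T_0)\le C_*\zeta^{1/2}$, and (17) gives the same bound for $W$ and $R$.

Finally, $\|F\|_1\le\|v\|_6\|\rho\|_{6/5}+\|w\|_2\|\tilde\theta\|_2$. Therefore
$$\|\rho(t)\|_\flat\le\|\rho_0\|_\flat+\int_0^t(\|m\|_\flat+\|F\|_1)\le C_*\zeta^{1/2}.\qquad∎$$

## 6. Proofs of Theorems 2 and 3

In both theorems $v_0\in L^2\cap L^d$, so we treat them together.

**The initial interval.** Let $\lambda\to0$ in $\kappa(U_0^\lambda)$. The source term tends to $0$. So does the velocity term, by (7) and the density of $L^d\cap L^6$ in $L^d$. The temperature term equals
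$$\lambda^{3-d}\sup_{t\le\lambda^2}t^{d/8}\|e^{t\Delta}\theta_0\|_{4/3},$$
which tends to $0$ if $d=2$.

For $d=3$ we argue as in [GMO]. For any $\nu\in\mathcal M$ and $r>0$,
$$t^{3/2}\|e^{t\Delta}\nu\|_\infty\le\sup_x|\nu|(B_r(x))+e^{-r^2/4t}\|\nu\|_{\mathcal M}.$$
If $\nu$ has no atoms, the supremum tends to $0$ with $r$. Interpolation with $L^1$ then gives $t^{3/8}\|e^{t\Delta}\nu\|_{4/3}\to0$ as $t\to0$. Hence $\limsup_{\lambda\to0}\kappa(U_0^\lambda)\le C\varepsilon_0$.

Choose $\varepsilon_0$, and then $\lambda$, so small that Lemma 10 applies to $U_0^\lambda$ with $C\kappa\le\varepsilon_1/2$. Scaling back gives a solution $U$ as in Theorem 1 such that $U^\lambda$ satisfies (13).

If $d=3$, then $U$ satisfies (4). Moreover $v^\lambda$ has the decomposition required in (14). To see this, split $v_0^\lambda$ into a bounded part and a part of $L^3$ norm at most $\varepsilon_1/2$, and use the last assertion of Lemma 10. These properties persist for every smaller $\lambda$.

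**Regularity.** We have $v\in L^4(0,\lambda^2;L^4)$. By (F1), the energy inequality may be started at any $t_0\in(0,\lambda^2)$. For almost every such $t_0$ we have $v(t_0)\in H^1$, and by (3) we may apply (F2) from $t_0$.

Since $v$ is bounded on $[t_0,\lambda^2]$, the resulting time $T^*$ exceeds $\lambda^2$ and does not depend on $t_0$. It is infinite if $d=2$, and it has the blow-up property of Theorem 3(a) if $d=3$. On $(0,T^*)$ we have $v\in C_tH^1\cap L^2_{\rm loc}H^2$, and the energy equality holds on $[0,T^*)$.

The three norms in Lemma 8 are locally bounded on $(0,T^*)$. Under scaling they are multiplied by $\lambda^{5-d}$, $\lambda^{3-2d/3}$ and $\lambda^{1-d/6}$, and all three exponents are positive. After translation and scaling, Lemma 8 therefore gives $v\in L^\infty_{\rm loc}W^{1,\infty}$. Lemma 9 with $p=1$ then gives $\theta\in L^\infty_{\rm loc}B^2_{1,\infty}$.

Integral curves exist forward and backward in time, because $v\in L^1C_0$. By (13), any two integral curves of $v^\lambda$ satisfy
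$$\sup_{t\le1}|\gamma_1-\gamma_2|\le\big(|\gamma_1(0)-\gamma_2(0)|+4\varepsilon_1h\big)h^{-2\varepsilon_1}\qquad(0<h<1).$$
So integral curves are unique and depend continuously on their initial points. Backward uniqueness follows from the Lipschitz bound at positive times. Thus $X_t$ is a continuous bijection with bounded displacement, and hence a homeomorphism. Theorem 1(b) now gives $\mu_t=(X_t)_\#\mu_0$.

So $U$ is regular on $(0,T^*)$. In particular $\mu_t$ has atoms exactly when $\mu_0$ does, and Lemma 8 gives Theorem 3(c).

**Uniqueness.** Let $\tilde U$ be another weak solution with the same data, satisfying (4) if $d=3$. Proposition 11, applied after scaling by a small $\lambda$, gives $\tilde U=U$ near $t=0$.

Suppose that the largest interval of agreement is $[0,t_0]$ with $t_0<T^*$; it is closed by weak continuity. By the energy equality on $[0,t_0]$, both $U(t_0+\cdot)$ and $\tilde U(t_0+\cdot)$ are weak solutions. Near $t_0$, the field $v$ is bounded in $L^{12}\cap W^{1,\infty}$, and if $d=3$ then $\tilde\theta$ is bounded in $L^{4/3}$. After scaling, (13) and (14) therefore hold, with $v'=0$. Proposition 11 extends the agreement past $t_0$, a contradiction.

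This completes the proofs of Theorem 3 and Theorem 2(a). From now on $d=2$.

**Stability.** By uniqueness, $\tilde U$ obeys (3). By (F1), both solutions may be restarted at any time. After the first application of Proposition 11, the scaling parameter and the constants $T_0,C_*$ can be chosen uniformly on the rest of $[0,T]$. Finitely many applications give Theorem 2(b).

**Growth.** For $t\ge1$, (3) gives $\|\theta\|_2\le Ct^{1/2}$ and $\|v\|_2\le Ct^{3/2}$. By (F2),
$$\|\nabla v(t)\|_2^2+\int_1^t\|\Delta v\|_2^2\le Ct^2 .$$
Agmon's inequality $\|v\|_\infty\le C\|v\|_2^{1/2}\|\Delta v\|_2^{1/2}$ then gives $\int_1^t\|v\|_\infty\le Ct^2$. Together with (9), this bounds $|X_t(y)-y|$.

For $t\ge2$, the three norms in Lemma 8 are $O(t^{3/2})$ on $[t-1,t]$. The lemma therefore applies after scaling by $\lambda=ct^{-3}$, and it gives $\|v(t)\|_{W^{1,\infty}}\le Ct^6$. Lemma 9 on unit intervals then bounds $\|\theta(t)\|_{B^2_{1,\infty}}$ polynomially. This proves Theorem 2(c).

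**Regularity up to $t=0$.** Under the hypotheses of (d) we have $\theta_0\in L^2$. Lemma 4, applied to (10), gives $\|\theta(t)\|_2\le\|\theta_0\|_2+Ct^{1/2}\|\mu_0\|_{\mathcal M}$, and this bound passes to the limit.

By (F2), $v\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$, and so $v\in L^\infty(0,T;L^{12})$. Since $e^{t\Delta}v_0$ is bounded in $W^{1,\infty}$, formula (5) gives $v\in L^\infty(0,T;C^{1/4})$.

Now estimate the gradient of (6) from time $0$ as in Lemma 8, using $\|t\nabla e^{t\Delta}\mathbb Q\theta_0\|_\infty\le C\|\theta_0\|_2$. This gives $v\in L^\infty(0,T;W^{1,\infty})$. Finally, Lemma 9 applies with $p=4/(4-\sigma)$ and $s=2-\sigma\le2-\sigma/2$. This proves (2), and completes the proof of Theorem 2. ∎
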